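\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\edge}{\,\text{---}\,}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\corank}{corank}

\title{Smoothable cycles and circular arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cycles of smoothable edges in the biresidue matrix of a log symplectic form are a source of elliptic Poisson brackets. Matviichuk classified the matrices having such a cycle through all vertices, assuming that their rows sum to zero. We remove this assumption. Up to a doubling operation and five sporadic examples, every such matrix comes from a system of arcs on a circle. We use this description to prove that all these matrices are holonomic, which confirms and extends a conjecture of Matviichuk. We also compute their ranks and determine the weighted projective spaces on which they occur.
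\end{abstract}

\section*{Introduction}

Log symplectic structures with a normal crossings polar divisor are described by linear algebra, yet their deformations include objects as complicated as the elliptic brackets of Feigin and Odesskii \cite{FO}. The relevant deformation theory is due to Matviichuk, Pym and Schedler \cite{MPS1}. Near a point where $n$ components of the divisor meet, and up to symplectic factors, the form can be written as
\[
\omega_B=\sum_{i<j}b_{ij}\,\frac{dy_i}{y_i}\wedge\frac{dy_j}{y_j}+\sum_i\frac{dy_i}{y_i}\wedge dx_i,
\]
where the \emph{biresidue matrix} $B=(b_{ij})_{i,j=0}^{n-1}$ is an arbitrary complex skew-symmetric matrix. An edge $i\edge j$ of the complete graph on the indices is \emph{smoothable} if
\[
b_{ij}\ne0\quad\text{and}\quad \theta_{ijk}=\frac{b_{jk}+b_{ki}}{b_{ij}}\in\ZZ_{\ge0}\quad\text{for all }k\ne i,j.
\]
Such an edge yields a deformation that smooths the divisor along $\{y_i=y_j=0\}$.

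The smoothable edges form disjoint chains and cycles. Chains lead to brackets familiar from Lie theory \cite{LM}, and cycles lead to elliptic ones. A cycle is \emph{full} if it passes through all $n\ge3$ vertices. For $n=3$ there are three full cycles, giving the singularities $\widetilde E_6,\widetilde E_7,\widetilde E_8$ \cite{MPS1}. For arbitrary $n$, Matviichuk \cite[Section 3]{M} classified the full cycles \emph{whose rows sum to zero}. His list consists of three families $\mathcal C_{n,k,I}$, $\mathcal Y_n$, $\mathcal Z_n$ and two matrices $\mathcal X_4$, $\mathcal X_5$. It was later used to construct quantum projective spaces \cite{MPS3}.

The condition on the rows reflects the geometry of $\PP^{n-1}$ and has no local meaning. It fails already for $\widetilde E_7$ and $\widetilde E_8$. The purpose of this article is to classify smoothable cycles without it. We call two matrices \emph{projectively equivalent} if they differ by a nonzero scalar and a simultaneous permutation of rows and columns.

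\begin{theoremAlph}\label{thm:A}
A complex skew-symmetric matrix has a full smoothable cycle if and only if it is projectively equivalent to a matrix obtained by a possibly empty sequence of doublings from one of the following (all defined in Section \ref{sec:cycles}):
\begin{itemize}
\item the matrix of a covering arc system,
\item $\mathcal E_3$, $\mathcal E_4$, $\mathcal E_4'$, $\mathcal E_5$, $\mathcal X_4$.
\end{itemize}
\end{theoremAlph}

Cycles that are not full reduce to full ones (Lemma \ref{lm:nonfull}), so this describes all smoothable cycles. Most of them are new. For a prime $n>5$, the list in \cite{M} has $(n-1)/2$ classes of size $n$, while ours has at least $(1-o(1))2^n/(2n)$ even without doublings (Example \ref{ex:count}). The proof does not use the earlier classification.

Write $B_J$ for the principal submatrix on a set of indices $J$, and $\one=(1,\dots,1)$. The matrix $B$ is \emph{holonomic} if $\one$ is not in the row span of $B_J$ whenever $|J|$ is odd. By \cite[Theorem 1.5]{MPS1}, this holds exactly when $\omega_B^{-1}$ is holonomic in the sense of \cite{PS}, or equivalently, when the stalks of its Poisson cohomology are finite-dimensional. Matviichuk conjectured that the matrices in his list are holonomic \cite[Conjecture 3.5]{M}. The closest earlier result, \cite[Lemma 4.26]{MPS2}, concerns matrices arising from Hilbert schemes. We prove a stronger statement for all full cycles.

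\begin{theoremAlph}\label{thm:B}
Let $B$ have a full smoothable cycle. If the row span of a principal submatrix $B_J$ contains $\one$, then $B_J$ is invertible. In particular, $B$ is holonomic.
\end{theoremAlph}

The proof also computes the corank of every matrix in Theorem \ref{thm:A} by counting cycles of explicit permutations (Lemma \ref{lm:kerdouble} and Propositions \ref{prop:plain}--\ref{prop:mixed}). For the three families above the count has a closed form. This solves \cite[Problem 3.2]{M}; the case of constant $I$ is \cite[Lemma 3.3]{M}, and the last two values below were predicted there numerically.

\begin{theoremAlph}\label{thm:C}
Let $d=\gcd(n,k)$, and let $|I|$ be the number of ones in $I\in\{0,1\}^d$. Then
\[
\corank\mathcal C_{n,k,I}=d-1+\gcd\Big(\frac nd,\ k+1-\frac{2k|I|}{d}\Big),\qquad
\corank\mathcal Y_n=2,\qquad \corank\mathcal Z_n=3.
\]
\end{theoremAlph}

Finally, toric log symplectic forms on a weighted projective space $\PP(v_0,\dots,v_{n-1})$ correspond to skew-symmetric matrices whose kernel is spanned by $v$. For $v=\one$, the full cycles are the matrices $\mathcal C_{n,k}$ with $\gcd(n,k)=\gcd(n,k+1)=1$, and they deform to Feigin--Odesskii brackets \cite[Corollary 3.4, Theorem 4.3]{M}. Beyond dimension two, no other weights occur.

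\begin{theoremAlph}\label{thm:D}
Let $B$ be an $n\times n$ matrix with a full smoothable cycle, whose kernel is spanned by a vector $v$ with positive entries. Then, up to scale and order, $v$ is $\one$, $(1,1,2)$ or $(1,2,3)$.
\end{theoremAlph}

All our results concern biresidue matrices. We do not study the ellipticity of the deformed brackets, which is the subject of another conjecture in \cite{M}.

\tableofcontents

\section{Biresidue matrices and smoothable edges}

We recall two facts from \cite{MPS1}; see also \cite[Lemma 3.1]{M}. No vertex lies on three smoothable edges. If $i\edge j$ and $j\edge k$ are distinct smoothable edges, then $b_{ij}/b_{jk}$ is a positive rational number.

Hence every matrix with a full smoothable cycle is projectively equivalent to a \emph{normalized cycle}. By this we mean a skew-symmetric matrix of size $n\ge3$, with indices read modulo $n$, whose \emph{weights} $b_i:=b_{i,i+1}$ are positive with minimum $1$, and which satisfies
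\begin{equation}\label{eq:smooth}
b_{i+1,k}-b_{ik}\in b_i\,\ZZ_{\ge0}\qquad(k\ne i,i+1).
\end{equation}
Two normalized cycles are projectively equivalent only if they differ by a rotation of the indices and possibly the \emph{reflection} $(b_{ik})\mapsto(b_{-k,-i})$.

We will use two consequences of \eqref{eq:smooth} constantly. The first is that \emph{rows $i$ and $i+1$ are congruent modulo $b_i$}, in every column. The second is the monotonicity exploited in \cite{M}:
\begin{equation}\label{eq:mono}
b_{ik}\le b_{i'k'}\qquad\text{whenever } i\le i'<k'\le k<i+n.
\end{equation}
In particular, $-b_{i-1}\le b_{ik}\le b_i$.

The following observation is of the same kind as the splitting of cycles used in \cite{MPS3}.

\begin{lemma}\label{lm:nonfull}
A set $J$ is the vertex set of a smoothable cycle of $B$ if and only if $B_J$ has a full smoothable cycle and, for each $k\notin J$, the entry $b_{jk}$ does not depend on $j\in J$.
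\end{lemma}

\begin{proof}
Sufficiency is clear. For necessity, normalize $B_J$ and fix $k\notin J$. The differences $b_{j+1,k}-b_{jk}$ along the cycle are non-negative and add up to zero.
\end{proof}

\begin{lemma}\label{lm:min}
Let $B$ be a normalized cycle.
\begin{enumerate}
\item If $i<k<i+n$ and $b_{ik}>0$, then $b_{ik}=\min(b_i,\dots,b_{k-1})$, and each of $b_i,\dots,b_{k-1}$ is an integer multiple of $b_{ik}$.
\item All entries of $B$ are integers. If $n=3$, the weights are $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$, up to order.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove 1 by induction on $k-i$, the case $k=i+1$ being trivial. By \eqref{eq:mono}, the inductive hypothesis applies to $b_{i,k-1}$ and $b_{i+1,k}$. After a reflection we may assume that $\mu:=b_{i,k-1}\le b_{i+1,k}$, so that $\mu=\min(b_i,\dots,b_{k-1})$. The difference $\mu-b_{ik}$ is a non-negative multiple of $b_{k-1}$ smaller than $\mu$, so it vanishes. Moreover, $\mu$ divides $b_i,\dots,b_{k-2}$. Hence it divides $b_{i+1,k}\in\mu+b_i\ZZ$, which in turn divides $b_{k-1}$.

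We prove 2 by induction on $n$. If $n=3$, the numbers $(b_0+b_1+b_2)/b_i$ are integers whose reciprocals add up to one. They are therefore $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, as required.

Let $n\ge4$, and suppose that $b_{j-1,j+1}>0$ for some $j$. This entry equals $\min(b_{j-1},b_j)$ and divides both weights, so deleting the vertex $j$ leaves a normalized cycle. Its entries are integers. So is $b_{j-1}$, and then so is row $j$, being congruent to row $j-1$. If there is no such $j$, then \eqref{eq:mono} gives $b_{ik}\le0$ for $i+2\le k\le i+n-2$, and these entries vanish by skew-symmetry. By \eqref{eq:smooth}, consecutive weights then divide each other, so all weights equal $1$.
\end{proof}

\section{Smoothable cycles}\label{sec:cycles}

We first describe the ingredients of Theorem \ref{thm:A}, and then show that nothing else occurs.

\medskip\noindent{\bf Doubling.} Let $j$ be a vertex of a normalized cycle, and let $c$ be a positive common multiple of $b_{j-1}$ and $b_j$. Replace $j$ with two consecutive vertices $j',j''$, and put
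\[
b_{j'j''}=c,\qquad b_{j'k}=b_{j''k}=b_{jk}\quad(k\ne j).
\]
Call an edge $i\edge(i+1)$ \emph{bare} if rows $i$ and $i+1$ agree outside the columns $i,i+1$, that is, if all $\theta_{i,i+1,k}$ vanish. Call a normalized cycle \emph{reduced} if it has no bare edges.

\begin{lemma}\label{lm:double}
A doubling of a normalized cycle is a normalized cycle. Every normalized cycle is obtained by doublings from a reduced one, which is unique up to rotation.
\end{lemma}

\begin{proof}
The only new nontrivial instances of \eqref{eq:smooth} are $c-b_{j-1}\in b_{j-1}\ZZ_{\ge0}$ and $c-b_j\in b_j\ZZ_{\ge0}$. Conversely, a cycle with a bare edge has $n\ge4$, since $b_{i+1,i+2}>0>b_{i,i+2}$ when $n=3$. The same two conditions show that it is a doubling of the normalized cycle obtained by deleting one end of that edge. For uniqueness, note that two adjacent bare edges give the same smaller cycle, and that the deletions at two disjoint bare edges commute.
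\end{proof}

\noindent{\bf Arc systems.} Consider $n$ closed arcs on the oriented circle $\RR/\ZZ$, with $2n$ distinct endpoints. Two arcs \emph{cross} if each contains exactly one endpoint of the other. We require:
\begin{itemize}
\item[(A1)] Any two arcs are disjoint or cross.
\end{itemize}
In particular, no arc contains another, so this is a proper circular-arc model in the sense of graph theory \cite{Tucker}. We can therefore number the lifts of the arcs to $\RR$ as $[l_i,r_i]$, $i\in\ZZ$, so that both $l_i$ and $r_i$ increase and $l_{i+n}=l_i+1$. The \emph{sign matrix} $S$ has $S_{ij}=1=-S_{ji}$ if arc $i$ contains the initial point of arc $j\ne i$, and zeros elsewhere.

\begin{definition}
An \emph{arc system} is a family of arcs satisfying (A1), partitioned into \emph{blocks} so that:
\begin{itemize}
\item[(A2)] Each block consists of consecutive arcs $[s,t]=\{s,s+1,\dots,t\}$ with $r_t<l_s+1$.
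\item[(A3)] If a block has more than one arc, each of its arcs crosses every arc outside the block.
\end{itemize}
Its \emph{matrix} has entries $b_{ij}=2S_{ij}$ if $i,j$ lie in the same block, and $b_{ij}=S_{ij}$ otherwise. The system is \emph{covering} if the arcs cover the circle, that is, if $l_{i+1}<r_i$ for all $i$.
\end{definition}

Any subfamily of an arc system, with the induced partition, is again an arc system.

\medskip\noindent{\bf Sporadic examples.} Let
\[
\mathcal E_5=\begin{pmatrix}
0&2&-1&-1&-3\\ -2&0&3&1&1\\ 1&-3&0&1&1\\ 1&-1&-1&0&1\\ 3&-1&-1&-1&0
\end{pmatrix},\qquad
\mathcal X_4=\begin{pmatrix}
0&2&1&-3\\ -2&0&1&1\\ -1&-1&0&2\\ 3&-1&-2&0
\end{pmatrix}.
\]
The second matrix is the $\mathcal X_4$ of \cite{M}, with the indices rotated. Numbering from zero, let $\mathcal E_3$, $\mathcal E_4$, $\mathcal E_4'$ be the principal submatrices of $\mathcal E_5$ on $\{0,1,4\}$, $\{0,1,3,4\}$, $\{0,1,2,4\}$. The weights of $\mathcal E_3,\mathcal E_4,\mathcal E_4',\mathcal E_5,\mathcal X_4$ are, respectively,
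\[
(2,1,3),\quad(2,1,1,3),\quad(2,3,1,3),\quad(2,3,1,1,3),\quad(2,1,2,3).
\]

\begin{proof}[Proof of Theorem \ref{thm:A}]
We begin with sufficiency. For the sporadic matrices, \eqref{eq:smooth} is seen by subtracting consecutive rows.

Let $B$ be the matrix of a covering arc system. For $k<j<k+n$, we have $S_{kj}=1$ exactly when $l_j<r_k$, and $S_{kj}=-1$ exactly when $r_j>l_k+1$. Thus $S_{kj}$ is non-increasing in $j$. By (A2), the passage from $S$ to $B$ doubles a non-negative initial part and a non-positive final part of this sequence, so $b_{kj}$ is non-increasing too. Hence the left side of \eqref{eq:smooth} is a non-negative integer. Since the arcs cover the circle, $n\ge3$ and there are at least two blocks. The weights are $1$ between blocks and $2$ inside them. By (A3), two rows from the same block are both even on that block and both odd off it. So $B$ is a normalized cycle, and Lemma \ref{lm:double} takes care of doublings.

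For necessity, by Lemma \ref{lm:double} it is enough to consider a reduced cycle $B$. Let $M$ be its largest weight.

\medskip\noindent{\bf Case 1.} $M\le2$.

Let $f(i)$ be the largest $j<i+n$ with $b_{ij}>0$. Then $i<f(i)\le i+n-2$, and $f$ is non-decreasing by \eqref{eq:mono}. Put $l_i=i/n$, and choose an increasing sequence $r_i\in(l_{f(i)},l_{f(i)+1})$ with $r_{i+n}=r_i+1$. No arc contains another, and arc $i$ contains the initial point of arc $j\ne i$ exactly when $b_{ij}>0$. Skew-symmetry now gives (A1), and $S$ is the matrix of signs of $B$.

Define the blocks by cutting the cycle at all edges of weight $1$. By Lemma \ref{lm:min}, entries joining different blocks lie in $\{0,\pm1\}$. Let $[s,t]$ be a block with $s<t$. Its rows are congruent modulo $2$. For $s\le i<j\le t$, the entry $b_{ij}$ is therefore even, and $2\ge b_{ij}\ge b_{st}\ge-b_{s-1}=-1$. So $b_{ij}\in\{0,2\}$. The inequality $b_{st}\ge0$ is (A2).

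It remains to prove (A3). Suppose that $b_{ik}=0$ for some $i\in[s,t]$ and $t<k<s+n$. By parity this holds for all $i\in[s,t]$. By \eqref{eq:mono}, the rows of the block have entries in $\{0,1\}$ in the columns $t+1,\dots,k$, and entries in $\{0,-1\}$ in the columns $k,\dots,s+n-1$. By parity again, these rows coincide outside the block. Hence $b_{st}\ge b_{s,t+1}=b_{t,t+1}=1$, so $b_{ij}=2$ for all $s\le i<j\le t$. The edge $s\edge(s+1)$ is then bare, a contradiction. Thus $B$ is the matrix of a covering arc system.

\medskip\noindent{\bf Case 2.} $M\ge3$.

Choose $p<q$ with $b_p=\dots=b_{q-1}=M$ and $b_{p-1},b_q<M$. Rows $p,\dots,q$ are congruent modulo $M$, and $b_{pq}\ge-b_{p-1}>-M$. So $b_{pq}\in\{0,M\}$, and in particular $q\le p+n-2$.

\emph{Step 1: $b_{pq}=M$.} Suppose that $b_{pq}=0$. Then $-M<b_{p,q+1}\le0$ and $b_{p,q+1}\equiv b_q \pmod M$, whence $b_{q+1,p}=M-b_q$. Comparing rows $q$ and $q+1$ in column $p$ shows that $b_q$ divides $M$. Therefore $b_{q+1,p}\ge M/2>1$, and by \eqref{eq:mono} the weights $b_{q+1},\dots,b_{p+n-1}$ exceed $1$. By reflection, so do $b_q,\dots,b_{p+n-2}$. No weight equals $1$, a contradiction.

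\emph{Step 2: $M=3$.} By Step 1, $b_{ij}=M$ for $p\le i<j\le q$. Since $p\edge(p+1)$ is not bare, there is $k$ with $q<k<p+n$ and
\[
b_{qk}+b_{kp}\ge b_{p+1,k}-b_{pk}>0.
\]
The left side is a multiple of $M$, while $b_{qk}\le b_q<M$ and $b_{kp}\le b_{p-1}<M$. So both terms are positive and their sum is $M$. By Lemma \ref{lm:min}, one of them equals $1$. After a reflection, $b_{kp}=1$ and $b_{qk}=M-1$, and the same lemma gives $b_q=\dots=b_{k-1}=M-1$. Comparing rows $q$ and $k$ in column $p$ yields $-M\equiv1\pmod{M-1}$. Thus $M=3$ and $b_q=2$. The entry $b_{q-1,q+1}\in[-3,3]$ is congruent to $2$ modulo $3$ and to $3$ modulo $2$, so it equals $-1$.

\emph{Step 3: the list.} Rotate so that $q=0$, and put $N=n-1$. Now $b_0=2$, $b_N=3$ and $b_{1N}=1$. All $b_{ij}$ with $1\le i<j\le N$ are positive, so they are given by Lemma \ref{lm:min}. The remaining entries $x_j=b_{0j}$ decrease weakly from $x_1=2$ to $x_N=-3$, and satisfy $x_j\equiv b_{1j}\pmod2$ and $x_j\equiv-b_{jN}\pmod3$. For $1<j<N$ we have $\min(b_{1j},b_{jN})=1$, so the possibilities are
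\[
\begin{array}{c|ccccc}
(b_{1j},b_{jN})&(3,1)&(2,1)&(1,1)&(1,2)&(1,3)\\ \hline
x_j&-1&2&-1&1&-3
\end{array}
\]
In particular, $B$ is determined by its weights. If $N=2$ we get $\mathcal E_3$, so let $N\ge3$.

Call an edge $j\edge(j+1)$ of the path $1,\dots,N$ a \emph{peak} if no adjacent edge of this path has a larger weight. By Lemma \ref{lm:min}, the two rows of a peak agree outside the columns $0,j,j+1$. As $B$ is reduced, a peak must have $x_j\ne x_{j+1}$. Since $x_j$ is determined by $b_{1j}$ and $b_{jN}$, only the first and the last edge of the path can be peaks.

By the divisibility in Lemma \ref{lm:min}, weights $2$ and $3$ are never adjacent on the path, so every edge of weight greater than $1$ is a peak. Hence $b_j=1$ for $2\le j\le N-2$. Also $b_1\ne2$, as otherwise $x_1=x_2$, and $b_{N-1}\ne3$, as otherwise $x_{N-1}=x_N$.

If $b_{N-1}=2$, then $x_2\ge x_{N-1}=1$, which forces $(b_{12},b_{2N})=(1,2)$. So $N=3$ and $B=\mathcal X_4$. If $b_{N-1}=1$ and $N=3$, we get $\mathcal E_4$ or $\mathcal E_4'$. If $b_{N-1}=1$ and $N\ge4$, then $b_{N-3}>1$, because $(N-2)\edge(N-1)$ is not a peak. So $N=4$, $b_1=3$ and $B=\mathcal E_5$.
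\end{proof}

\section{Ranks and holonomicity}\label{sec:ranks}

We say that a skew-symmetric matrix has \emph{property} (H) if it is invertible or its image does not contain $\one$. Equivalently, its kernel is either zero or contains a vector with nonzero coordinate sum. The empty matrix counts as invertible. Theorem \ref{thm:B} asserts that every $B_J$ has property (H).

\begin{lemma}\label{lm:kerdouble}
Let $B$ be obtained from $B^\circ$ by a sequence of doublings, and let $J$ be a set of vertices of $B$. Let $J^\circ$ be the set of vertices of $B^\circ$ having an odd number of descendants in $J$. Then there is an isomorphism $\ker B_J\cong\ker B^\circ_{J^\circ}$ preserving coordinate sums.
\end{lemma}

\begin{proof}
It suffices to treat one doubling. If $J$ does not contain both $j'$ and $j''$, the two matrices coincide. If it does, subtracting rows $j'$ and $j''$ shows that a kernel vector $v$ satisfies $v_{j'}+v_{j''}=0$. The other rows then say that the remaining coordinates form a kernel vector of $B^\circ_{J^\circ}$, and row $j'$ determines $v_{j''}$ from them.
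\end{proof}

We turn to arc systems, not necessarily covering. Let $E$ be the set of endpoints. For $e\in E$, let $\sigma e$ be the next endpoint on the circle and $\iota e$ the other endpoint of the same arc. Put $\epsilon(e)=1$ for initial points and $\epsilon(e)=-1$ for terminal ones. For $u\in\CC^n$, let $u_e$ be the coordinate indexed by the arc of $e$, and let $a_u(e)$ be the sum of $u_j$ over the arcs $j$ containing the points just before $e$. Then
\begin{equation}\label{eq:jumps}
a_u(\sigma e)-a_u(e)=\epsilon(e)u_e,\qquad a_u(\sigma\iota e)-a_u(e)=\epsilon(e)(Su)_e.
\end{equation}
The second identity holds because, for $j\ne i$, the entry $S_{ij}$ is the difference of the values at $r_i$ and at $l_i$ of the indicator function of arc $j$.

\subsection{The sign matrix}

The corank formula below is the classical signed form of the Cohn--Lempel equality; see \cite{CL,Bouchet,Traldi}. We include the short proof, since we need its setup.

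\begin{proposition}\label{prop:plain}
The corank of $S$ is one less than the number of cycles of $\phi=\sigma\iota$. Moreover, $S$ has property {\rm(H)}.
\end{proposition}

\begin{proof}
Call $a(\sigma e)-a(e)$ the jump of a function $a\colon E\to\CC$ at $e$. A function with opposite jumps at $e$ and $\iota e$, for all $e$, is uniquely of the form $a_u+\text{const}$. Every $\phi$-invariant function has opposite jumps. So \eqref{eq:jumps} identifies $\ker S$ with the $\phi$-invariant functions modulo constants.

Lift $\sigma$, $\iota$ and $\phi$ to the endpoints in $\RR$, with $\iota$ exchanging $l_i$ and $r_i$. For a cycle $\gamma$ of $\phi$, define the integer $w(\gamma)$ by $\phi^{|\gamma|}(e)=e+w(\gamma)$, where $e$ lifts a point of $\gamma$. Put $\deg\gamma=\sum_{e\in\gamma}\epsilon(e)$. Adding the displacements $\phi(e)-e$ over $E$ gives $\sum_\gamma w(\gamma)=1$.

Choose an increasing homeomorphism $F$ of $\RR$ with $F(l_i)=r_i$ for all $i$. Then $\phi(e)>F^{\epsilon(e)}(e)$, and iterating gives $e+w(\gamma)>F^{\deg\gamma}(e)$. Therefore
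\begin{equation}\label{eq:winding}
\deg\gamma=0\quad\Longrightarrow\quad w(\gamma)\ge1.
\end{equation}
If $Su=\one$, then every cycle has degree zero by \eqref{eq:jumps}. So there is only one cycle, and $S$ is invertible.
\end{proof}

\subsection{Complete arc systems}

Call an arc \emph{universal} if it crosses all other arcs, and call a system \emph{complete} if all its arcs are universal. In a complete system $\iota=\sigma^n$, so we identify $E$ with $\ZZ/2n$, where $\sigma e=e+1$ and $\iota e=e+n$. Let $\tau e$ be the next endpoint after $e$ that belongs to the same block. On the endpoints of a block $K$ we have $\iota=\tau^{|K|}$, so $\tau$ commutes with $\iota$.

\begin{proposition}\label{prop:complete}
Let $B$ be the matrix of a complete arc system. Its corank is half the number of cycles of $\psi=\sigma\tau$ that are not preserved by $\iota$. Moreover, $B$ has property {\rm(H)}.
\end{proposition}

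\begin{proof}
Call a function on $E$ odd if $\iota$ changes its sign. Identify a vector $u$ with the odd function $\hat u(e)=\epsilon(e)u_e$. The function $A_u=a_u-\frac12\sum_ju_j$ is odd as well. Denoting pullbacks by a star, we can rewrite \eqref{eq:jumps} as
\[
\hat u=-(1-\sigma^*)A_u,\qquad \widehat{Su}=-(1+\sigma^*)A_u.
\]
Hence $(1-\sigma^*)\widehat{Su}=(1+\sigma^*)\hat u$. Applying this identity to each block separately gives $(1-\tau^*)\widehat{(B-S)u}=(1+\tau^*)\hat u$. Consequently,
\begin{equation}\label{eq:cayley}
(1-\tau^*)\widehat{Bu}=-\big[(1-\tau^*)(1+\sigma^*)+(1+\tau^*)(1-\sigma^*)\big]A_u=2(A_u\circ\psi-A_u).
\end{equation}
The operators $1-\sigma^*$ and $1-\tau^*$ are invertible on odd functions. So $u\mapsto A_u$ identifies $\ker B$ with the odd $\psi$-invariant functions, which proves the first claim.

Now suppose that $Bu=\one$. We must show that $\iota$ preserves every cycle of $\psi$. Lift $E$ to $\ZZ$. Each lift $[s,t]$ of a block gives two \emph{segments}, $\{l_s,\dots,l_t\}$ and $\{r_s,\dots,r_t\}$, of signs $\epsilon=1$ and $\epsilon=-1$. Translation by $n$ permutes the segments and reverses their signs. By \eqref{eq:cayley},
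\begin{equation}\label{eq:delta}
A_u(\psi e)-A_u(e)=\begin{cases}\epsilon(e)&\text{if $e$ is the last point of its segment,}\\0&\text{otherwise.}\end{cases}
\end{equation}

For segments $X,Y$, write $X\prec Y$ if $\max X<\min Y$, and $X\to Y$ if $\min X<\max Y$. Since blocks are consecutive, $X\to Y$ implies $X\prec Y$ when $X,Y$ are distinct and have the same sign.

\emph{Claim. If $X_1\to\dots\to X_{2p}$, $p\ge1$, are distinct segments with $\sum_j(-1)^j\epsilon(X_j)=0$, then $X_1\prec X_{2p}$.}

The signs cannot alternate, so some $X_j,X_{j+1}$ have equal signs, and then $X_j\prec X_{j+1}$. This settles $p=1$. For $p>1$ we remove this pair and use induction. If the pair is in the interior, then $X_{j-1}\to X_j\prec X_{j+1}\to X_{j+2}$ gives $X_{j-1}\to X_{j+2}$, so the hypothesis persists. If $j=1$, we obtain $X_1\prec X_2\to X_3\prec X_{2p}$, which gives $X_1\prec X_{2p}$. The case $j=2p-1$ is symmetric. This proves the claim.

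Let $\rho\colon\ZZ\to\ZZ$ send each point to the next point of its segment, and the last point back to the first. Put $\chi(e)=\rho(e)+1$. This permutation commutes with translation by $n$. Modulo $2n$, we have $\psi(e)=\chi(e)+n$ at last points of segments, and $\psi(e)=\chi(e)$ elsewhere.

Consider a cycle of $\chi$ modulo $n$, of length $N$, through a point $e$, and write $\chi^N(e)=e+wn$. The displacements $\rho(e)-e$ add up to zero over a period, so the integers $w$ of all the cycles add up to $1$.

Let $X_1,X_2,\dots$ be the segments whose last points occur in the orbit $e,\chi e,\chi^2e,\dots$, in order, and suppose that $m$ of them occur among the first $N$ terms. From $\max X_j$ the orbit goes to $\min X_j+1$ and then increases until it reaches $\max X_{j+1}$. Thus $X_j\to X_{j+1}$, and also $X_{j+m}=X_j+wn$. Further,
\[
\psi^N(e)=e+(w+m)n \pmod{2n},
\]
so $\iota$ preserves the $\psi$-cycle of $e$ exactly when $w+m$ is odd. By \eqref{eq:delta}, the $j$-th nonzero increment of $A_u$ along the $\psi$-orbit of $e$ is $(-1)^{j-1}\epsilon(X_j)$. These increments add up to zero whenever that orbit closes up.

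If $m=0$, then $w>0$. If $m>0$ and $w\ne0$, the $\chi$-orbit has no repetitions, so $X_1,\dots,X_{2m}$ are distinct. As $\psi^{2N}e=e$, the claim gives $X_1\prec X_{2m}\to X_1+2wn$, and again $w>0$. Hence exactly one cycle has $w=1$, and all the others have $w=0$.

Suppose that $w+m$ is even for some cycle. Then $\psi^Ne=e$, so $\sum_{j=1}^m(-1)^j\epsilon(X_j)=0$. This forces $m$ to be even, so $w=0$ and $m>0$. The claim applied to $X_1,\dots,X_m$ gives $X_1\prec X_m\to X_1$, which is absurd. So $\iota$ preserves all cycles of $\psi$, and $B$ is invertible.
\end{proof}

\subsection{The remaining arc systems}

If all blocks are single arcs, or if there is only one block, then $B$ is $S$ or $2S$. Call a system \emph{mixed} if it is of neither kind and is not complete. We will reduce mixed systems to the previous ones by a local replacement. There are two types.

\begin{itemize}
\item[(i)] Any two arcs in the same block cross. By (A3), the arcs in blocks of size greater than one are universal. Fix any two disjoint arcs, and put $\kappa=1$.
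\item[(ii)] Some block $K=[s,t]$ contains two disjoint arcs. Then $r_s<l_t$, so the arcs $s,t$ are disjoint. An arc $k$ with $t<k<s+n$ starts after $r_s$ and crosses arc $s$, so it contains $l_s+1$. Hence the arcs outside $K$ cross each other, and are universal. Fix the arcs $s,t$, and put $\kappa=2$.
\end{itemize}

In both cases there are $N\ge1$ universal arcs. Their endpoints cut the circle into $2N$ open intervals. Any other arc contains exactly $N$ of these endpoints, so it begins and ends in opposite intervals. The two fixed arcs are disjoint, so one runs from an interval $\alpha$ to its opposite $\alpha'$, and the other from $\alpha'$ to $\alpha$. In type (ii) we take $l_s\in\alpha$.

Let $Z$ be the set of arcs with endpoints in $\alpha\cup\alpha'$. Each arc of $Z$ is a block by itself in type (i), and $Z\subset K$ in type (ii). Every arc outside $Z$ contains one of $\alpha,\alpha'$ and misses the other.

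The endpoints of $Z$ cut $\alpha\cup\alpha'$ into \emph{gaps}. From the gap ending at an endpoint $e$ of $Z$, make a \emph{step} of sign $\epsilon(e)$ to the gap beginning at $\iota e$. The steps organize the gaps into some number $\nu$ of loops and two paths. The paths lead from the first gaps of $\alpha,\alpha'$ to the last ones, in some order. Let $h$ be the sum of the signs along the path starting in $\alpha$. This path ends in $\alpha$ exactly when $h$ is even.

Let $Z_h$ consist of $|h|$ pairwise crossing arcs, each with one endpoint in $\alpha$ and one in $\alpha'$, such that the signs $\epsilon$ alternate along $\alpha$, beginning with the sign of $h$. Replace $Z$ with $Z_h$. In type (i), make each new arc a block. In type (ii), add the new arcs to the block $K\setminus Z$.

\begin{proposition}\label{prop:mixed}
The result is an arc system with fewer non-universal arcs. Its matrix $B'$ satisfies
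\[
\corank B=\corank B'+\nu.
\]
If $\one$ is in the image of $B$, then $\nu=0$ and $\one$ is in the image of $B'$.
\end{proposition}

\begin{proof}
The new arcs are universal, so (A1) and (A3) persist and the number of non-universal arcs drops. Both $\alpha$ and $\alpha'$ contain an initial point of $Z$. Hence they miss the interval between the first and last initial points of any block disjoint from $Z$, and (A2) persists for such blocks.

To check (A2) for the modified block in type (ii), we bound $h$. Let $\alpha_j$, $j\in\ZZ$, be the lifts of $\alpha$ and $\alpha'$ in increasing order, with $l_s+1\in\alpha_0$. A step of sign $\epsilon$ leads from $\alpha_j$ to $\alpha_{j+\epsilon}$. Pick $z\in\alpha_0$ with $r_t<z<l_s+1$. No arc of $Z$ contains $z$. So the path starting at the left end of $\alpha_0$ can pass a point of $z+\ZZ$ only by moving forward through the gap containing it, and it does this at most once. It therefore ends in $(z-1,z+1)$. Since it ends at the right end of $\alpha_h$, we have $-2\le h\le1$. For $h=0,1,-1,-2$ we may take $Z_h$ to be, respectively,
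\[
\varnothing,\qquad\{[l_s,l_t]\},\qquad\{[r_s,r_t]\},\qquad\{[l_s,l_t],[r_s,r_t]\}.
\]
These arcs start in $[l_s,l_t]$ and end no later than $r_t$, so (A2) holds.

For $i\in Z$, put $\beta_i=1$ if arc $i$ starts in $\alpha$, and $\beta_i=-1$ otherwise. For $i\in Z$ and $j\notin Z$ we have $b_{ij}=\beta_ic_j$, with $c_j$ independent of $i$. Split a vector as $(u,u')$, with $u\in\CC^Z$. The equation $B(u,u')=\kappa\lambda\one$ becomes
\begin{equation}\label{eq:split}
S_Zu+\xi\beta=\lambda\one,\qquad B_{Z^c}u'-\eta c=\kappa\lambda\one,
\qquad\text{where }\ \xi=\frac{c\cdot u'}\kappa,\quad\eta=\beta\cdot u.
\end{equation}
The equation for $B'$ is the same, with $Z_h$ in place of $Z$.

Let us solve the first equation for $(u,\xi)$. Define a function $a$ on the gaps as $a_u$ on $\alpha$ and $a_u+\xi$ on $\alpha'$, and subtract a constant so that it vanishes on the first gap of $\alpha$. Its values on the last gaps of $\alpha$ and $\alpha'$ are then $\eta$ and $\xi$. By \eqref{eq:jumps}, the equation says that $a$ increases by $\lambda\epsilon$ at each step of sign $\epsilon$. Conversely, a function with these increments has opposite jumps at the two ends of each arc. If it vanishes on the first gap of $\alpha$, it therefore comes from a unique solution $(u,\xi)$.

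Each loop is a cycle $\gamma$ of $\phi$ with $\deg\gamma=2w(\gamma)$, because a step moves to the adjacent lift of $\alpha$ or $\alpha'$ in the direction of its sign. By \eqref{eq:winding}, $\deg\gamma\ne0$. So there are no solutions if $\lambda\ne0$ and $\nu>0$.

In all other cases $a$ has one free parameter on the second path and one on each loop. The pairs $(\xi,\eta)$ that occur then form the line $\eta=h\lambda$ if $h$ is even, and the line $\xi=h\lambda$ if $h$ is odd. Each point of this line comes from a $\nu$-dimensional affine space of vectors $u$.

For $Z_h$, the $j$-th endpoint in $\alpha$ is joined to the $j$-th endpoint in $\alpha'$. There are no loops, and the path starting in $\alpha$ makes $|h|$ steps, all having the sign of $h$. So $Z_h$ gives the same line as $Z$, each point arising exactly once. The rest of \eqref{eq:split} involves only $\xi$, $\eta$ and $u'$. Taking $\lambda=0$ and $\lambda=1/\kappa$ proves the two assertions.
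\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The matrix of any arc system has property (H). This follows from Propositions \ref{prop:plain}--\ref{prop:mixed} by induction on the number of non-universal arcs. By Theorem \ref{thm:A} and Lemma \ref{lm:kerdouble}, only the principal submatrices of $\mathcal E_5$ and $\mathcal X_4$ remain.

Their off-diagonal entries are nonzero, which settles $|J|\le2$. If $J=\{i<j<k\}$, the kernel contains the nonzero vector $(b_{jk},b_{ki},b_{ij})$. Any two of its coordinates have non-negative sum by \eqref{eq:mono}, so its coordinate sum is positive. Next, $\mathcal X_4\one=0$. The vector $(1,1,0,2,0)\in\ker\mathcal E_5$ settles all $J\supset\{0,1,3\}$. The submatrices of $\mathcal E_5$ obtained by deleting the index $0$, $1$ or $3$ are invertible, with Pfaffians $3$, $-3$ and $-6$.

Finally, a skew-symmetric matrix of odd size is never invertible, so $B$ is holonomic.
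\end{proof}

\section{Examples and applications}

\subsection{Some cycles and a chain}

\begin{example}
Let $p_0,\dots,p_{n-1}\in\ZZ^2$ be the vertices of a reflexive polygon in counterclockwise order, and put $b_{ij}=\det(p_i,p_j)$. Then $\theta_{i,i+1,k}$ is the value at $p_k$ of the integral linear function that equals $-1$ on the side $p_ip_{i+1}$. This is an integer greater than $-1$, so $B$ has a full smoothable cycle. Its rows sum to zero only if $\sum_ip_i=0$.
\end{example}

\begin{example}\label{ex:count}
Let $n=2k+1$, and take the arcs $[\frac in,\frac in+\frac12]$. They cross pairwise, and any partition into blocks of at most $k+1$ consecutive arcs is a covering arc system. Its matrix is reduced, because $b_{i,i+k+1}<0<b_{i+1,i+k+1}$. The set of edges of weight $2$ can be any set without $k+1$ consecutive edges. This gives at least $(2^n-n2^k)/(2n)$ projectively inequivalent reduced cycles.
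\end{example}

\begin{example}
Theorem \ref{thm:B} fails for a chain through all vertices. The matrix
\[
\begin{pmatrix}0&1&-1&-1&-2\\-1&0&1&-1&-1\\1&-1&0&1&-1\\1&1&-1&0&1\\2&1&1&-1&0\end{pmatrix}
\]
has the smoothable chain $0\edge1\edge2\edge3\edge4$. The kernel of its submatrix on $\{0,2,4\}$ is spanned by $(1,-2,1)$, so it is not holonomic.
\end{example}

\subsection{Matrices whose rows sum to zero}

We describe the families of \cite[Section 3]{M} as arc systems, rescaling the circle for convenience. In each case the identification is a direct comparison of the positive entries in one period of rows.

\begin{proof}[Proof of Theorem \ref{thm:C}]
{\bf Family $\mathcal C_{n,k,I}$.} Here $1\le k<n/2$. Extend $I$ to a $d$-periodic sequence $(I_i)$. The positive entries are $b_{ij}=1$ for $i<j\le i+k-I_i$; the matrix $\mathcal C_{n,k}$ is the case $I=0$. Put $\delta_i=1-2I_i$. Then $\mathcal C_{n,k,I}$ is the sign matrix of the arcs $[i,\,i+k+\delta_i/3]$ on $\RR/n\ZZ$.

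Let $p_i<q_i$ be the two points $l_{i+k}$ and $r_i$. We have $\sigma p_i=q_i$, $\sigma q_i=p_{i+1}$ and $\iota p_i=q_{i+\delta_ik}$. Since $d$ divides $k$, it follows that
\[
\phi(q_i)=q_{i-\delta_ik},\qquad \phi(p_i)=p_{i+1+\delta_ik}.
\]
The points $q_i$ form $d$ cycles, one for each residue modulo $d$. On the points $p_i$, the map $\phi$ raises the index by one modulo $d$, and $\phi^d$ shifts it by $d+k(d-2|I|)$. This shift has $\gcd(n/d,\,k+1-2k|I|/d)$ orbits on $d\ZZ/n\ZZ$. Now apply Proposition \ref{prop:plain}.

\medskip\noindent{\bf Family $\mathcal Y_n$}, where $n=2(2k+1)$, $k\ge1$. This is the complete system on $\RR/2n\ZZ$ with $l_{2j}=4j$, $l_{2j+1}=4j+3$, $r_i=l_i+n$, and blocks $\{2j,2j+1\}$. We find $\psi(e)=e+4$ for even $e$, and $\psi(e)=e+n-2$ for odd $e$. As $\gcd(2n,4)=\gcd(2n,n-2)=4$, the cycles are the four residue classes modulo $4$. None is preserved by $\iota$, so the corank is $2$ by Proposition \ref{prop:complete}.

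\medskip\noindent{\bf Family $\mathcal Z_n$}, where $n=5(2k+1)$, $k\ge1$. This is the complete system on $\RR/2n\ZZ$ with
\[
(l_0,\dots,l_4)=(0,1,4,7,8),\qquad l_{i+5}=l_i+10,\qquad r_i=l_i+n.
\]
Its blocks are the triples $\{5j+1,5j+2,5j+3\}$ and the remaining single arcs. We find
\[
\psi(e)-e=n+1,\ \ 4,\ \ n-5,\ \ n+1,\ \ 4\qquad\text{for } e\equiv0,1,2,3,4\pmod5.
\]
Thus $\psi$ exchanges the residues $0,1$ and the residues $3,4$, and on these residues $\psi^2$ is translation by $n+5$. Since $\gcd(2n,n\pm5)=10$, each of the three sets of residues $\{0,1\}$, $\{2\}$, $\{3,4\}$ carries two cycles. These are exchanged by $\iota$, because $n\equiv5\pmod{10}$. So the corank is $3$.
\end{proof}

The remaining matrix $\mathcal X_5$ of \cite{M} comes from a mixed system of type (ii), with $K=\{1,2,3\}$ and $Z=\{1,3\}$. Both $\mathcal X_4$ and $\mathcal X_5$ have rank two, as noted in \cite{M}.

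\subsection{Weighted projective spaces}

The form $\sum_{i<j}b_{ij}\,d\log y_i\wedge d\log y_j$ descends to a log symplectic form on the orbifold $\PP(v_0,\dots,v_{n-1})$ exactly when $v$ spans $\ker B$. So Theorem \ref{thm:D} says that full cycles occur only on ordinary projective spaces, $\PP(1,1,2)$ and $\PP(1,2,3)$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We may assume that $B$ is normalized. Since its corank is one, $n$ is odd. If $n=3$, the kernel is spanned by $(b_1,b_2,b_0)$, and Lemma \ref{lm:min} applies.

Let $n\ge5$. A doubling would give $v_{j'}+v_{j''}=0$, and $\mathcal E_5$ has a nonzero kernel vector with vanishing entries. So $B$ is the matrix of a covering arc system. If all blocks are single arcs, then $\phi$ has two cycles and $a_v$ is constant on each. By \eqref{eq:jumps} all $v_i$ are equal, as desired. We rule out the other two possibilities.

\medskip\noindent{\bf Case 1.} The system is mixed.

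We use the proof of Proposition \ref{prop:mixed} with $\lambda=0$. A loop would give a nonzero solution with $\xi=\eta=0$, that is, a kernel vector supported on $Z$. So there are no loops, and the function $a$ attached to $v$ takes just two values, one on each path. It jumps up at initial points and down at terminal ones. Hence the signs $\epsilon$ alternate along $\alpha$ and along $\alpha'$, and the two sequences begin with opposite signs. No arc contains another, so the $j$-th endpoint in $\alpha$ is joined to the $j$-th endpoint in $\alpha'$. The arcs of $Z$ then cross pairwise, contrary to the choice of $Z$.

\medskip\noindent{\bf Case 2.} The system is complete and has a block with more than one arc.

The odd $\psi$-invariant function $A=A_v$ is supported on two cycles, so we can scale $v$ to make its values $0,\pm1$. It jumps up at initial points and down at terminal ones, and $A(e)=A(\tau e+1)$. At the endpoints of a one-arc block, it therefore jumps between $-1$ and $1$. For a block $[s,t]$ with $s<t$ we get
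\[
A(l_s+1)>A(l_s)=A(l_{s+1}+1)>A(l_{s+1})=\cdots.
\]
So $t=s+1$, and $A$ jumps from $0$ to $1$ at $l_s$ and from $-1$ to $0$ at $l_t$. The zeros of $A$ are thus exactly the points $l_s,r_s$ of the two-arc blocks.

Between $l_s$ and $l_t$ there are only terminal points, across which $A$ descends from $1$ to $-1$. Suppose that there is just one such point $e$. It belongs to a one-arc block, so $\psi(e)=e+n+1=r_t$ and $\psi(r_t)=l_s+1=e$. Then $A$ is supported on $e,e+1$ modulo $n$, and it can jump only at $e-1,e,e+1$ modulo $n$. As it jumps everywhere, this contradicts $n\ge5$.

So there are always two such points, and $A(l_s+2)=0$. The zero set of $A$ is then nonempty and invariant under translation by $2$ and by the odd number $n$. Hence $A=0$, a contradiction.
\end{proof}

\end{document}
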